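\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minimax estimation of state-dependent jump activity\\ for Markovian semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a discretely observed jump diffusion with a non-vanishing Brownian component, whose small jumps have a state-dependent activity index and scale. We determine the pointwise minimax rates for both functions, including all logarithmic factors. The result covers every polynomial relation between time span and sampling frequency, including a fixed time span, and the rate undergoes two phase transitions. We also prove a central limit theorem at the rate left open by Mies (2021), up to a logarithmic factor which also appears in the minimax rate. Stationarity and mixing are not required, and the jumps may be skewed. The proofs rest on an expansion of conditional characteristic functions, an estimating equation from which the unknown volatility cancels, and a Hellinger bound for state-dependent jump kernels.
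\end{abstract}

\section{Introduction}

The small jumps of a process are hard to see if it also has a Brownian component, which dominates most short increments. If the law of the jumps depends on the state, only the increments starting near a given point are informative about that point. This paper determines how accurately the jump activity can be recovered in this situation.

Let $X$ be a scalar It\^o semimartingale with drift $\mu(X_t)$, spot variance $\sigma^2(X_t)$ and jump compensator $\rho(X_{t-},z)\,dz\,dt$. Its generator is
\[
\A F(y)=\mu(y)F'(y)+\frac{\sigma^2(y)}2F''(y)+\int\big[F(y+z)-F(y)-zF'(y)\one_{|z|\le1}\big]\rho(y,z)\,dz .
\]
Fix a point $x$, an interval $U=[x-4R,x+4R]$ with $0<R\le1/4$, and constants $K\ge1$, $\beta\ge2$ and $0<\delta<\alpha_-<\alpha_+<2$. We denote by $\PP$ the class of all such processes, with arbitrary initial law, which satisfy the following conditions.
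\begin{itemize}
\item[\textbf{(D)}] On $U$, the function $\mu$ is bounded by $K$ and $K$-Lipschitz.
\item[\textbf{(V)}] $\|\sigma^2\|_{\C^\beta(U)}\le K$, and $\sigma^2\ge1/K$ on $U$.
\item[\textbf{(J)}] $\int(1\wedge z^2)\rho(y,z)\,dz\le K$ for all $y\in\R$.
\item[\textbf{(SL1)}] For $y\in U$ and $0<|z|\le1$,
\[
\rho(y,z)=\frac{r(y)}{|z|^{1+\alpha(y)}}\,(1+g(y,z)),
\]
where $\|g(\cdot,z)\|_{\C^2(U)}\le K$ and $|g(y,z)+g(y,-z)|\le K|z|^\delta$. If $\delta\ge1$, we also require $|g(y,z)|\le K|z|^\delta$.
\item[\textbf{(SL2)}] $\|\alpha\|_{\C^\beta(U)}\le K$, $\|\log r\|_{\C^\beta(U)}\le K$, and $\alpha_-\le\alpha\le\alpha_+$ on $U$.
\end{itemize}
For $\delta<1$, even the leading stable part may be skewed. We observe $X_0,X_h,\dots,X_{nh}$, where $h\to0$ and $T=nh$ satisfies $1\le T\le h^{-p_0}$ for an arbitrary fixed $p_0$. For convenience, $n$ is a multiple of six. We write $\ell=\log(1/h)$.

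Estimation of $\alpha(x)$ and $r(x)$ was studied by \citet{M21}, for $\beta=2$ and a stationary, geometrically mixing process with symmetric jumps. He proves a central limit theorem at rate $\sqrt{Tbu^{\alpha(x)}}$, where $b$ is a bandwidth and $u$ a scaling factor with $Tbh^2u^{8-\alpha(x)}\to0$. He reports the rate $\sqrt{Tb}\,h^{-\alpha(x)/8}$, and conjectures that it is inefficient, the desired factor being $h^{-\alpha(x)/4}$. Theorem \ref{thm:clt} below gives a central limit theorem at rate $\sqrt{Tb}\,(h\ell)^{-\alpha(x)/4}$, for larger bandwidths and also for fixed $T$.

Our main result identifies the best possible accuracy. With $\delta_*=\delta(1+\frac1{2\beta})$, let
\begin{equation}\label{eq:SL}
S=S_n(a)=T\,\ell^{1/\beta}h^{1-a+\delta_*},\qquad L=L_n(a)=\frac{\log(e+1/S)}{\log(e+S)},
\end{equation}
\begin{equation}\label{eq:rate}
\epsilon_n(a)=\Big(\frac{(h\ell)^{a/2}}T\Big)^{\frac\beta{2\beta+1}}\ell^{-\frac1{2\beta+1}}\ \vee\ (hL)^{\delta/2}.
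\end{equation}
Theorems \ref{thm:upper} and \ref{thm:lower} show that the minimax rate is $\epsilon_n(\alpha(x))$ for $\alpha(x)$, and $\ell\,\epsilon_n(\alpha(x))$ for $r(x)$.

To compare, take $\beta=2$, write $\alpha=\alpha(x)$ and ignore logarithms. The error bound permitted by condition (K3) of \citet{M21} is at best the left-hand expression below, and ours is the right-hand one:
\[
\Big(\frac{h^\alpha}{T^{4-\alpha}}\Big)^{\frac1{12-2\alpha}}\vee h^{\frac\delta{4-\alpha+\delta}}
\qquad\text{versus}\qquad
\Big(\frac{h^\alpha}{T^2}\Big)^{\frac15}\vee h^{\frac\delta2}.
\]
Both terms improve by a power of $h$. Unlike that paper, we need $\sigma(x)>0$ and at most polynomial growth of $T$. Our estimators use the constants defining $\PP$, and we make no claim about optimal constants in the risk.

\subsection*{Related work}

For a constant index and $T=1$, the rate $n^{\alpha/10}$ of \citet{AJ09} was improved to $n^{\alpha/8}$ by \citet{J12}, and to $n^{\alpha/4-\epsilon}$ by \citet{R13} and \citet{B16}. For L\'evy processes, \citet{M20} attains $(n/\log n)^{\alpha/4}$ by matching moments with those of a Brownian motion plus a stable process. \citet{BC25} prove the LAN property for the latter model, which shows that this rate is optimal, and they attain it for parametric stochastic differential equations. All these results need a constant index. For a state-dependent index in the presence of a diffusion, we know of no improvement on \citet{M21}, and of no lower bound.

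Several ingredients are borrowed. The moment equations of Section \ref{sec:clt} localize those of \citet{M20}. Differences of adjacent increments are used for symmetrization by \citet{T15}. The advantage of even test functions in the Euler approximation is also exploited by \citet{BC25}. The estimating equation of Section \ref{sec:minimax} applies the classical idea of identically distributed linear forms, due to Marcinkiewicz and Linnik; see \citet{KLR73}. In the lower bound, we change a power law below a threshold, as \citet{HW84} do for the tail index. We also hide a perturbation at high frequencies, as in \citet{Be10} and \citet{JR14}.

\subsection*{Outline}

Section \ref{sec:moments} approximates conditional moments. Section \ref{sec:clt} contains the central limit theorem, and Section \ref{sec:minimax} the minimax results. All proofs are given in Section \ref{sec:proofs}.

\subsection*{Notation}

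Let $k=\lfloor\beta\rfloor$. The norm of $\C^\beta$ bounds the continuous derivatives of orders $0,\dots,k$ and, if $\beta>k$, the H\"older constant of order $\beta-k$ of the last one. Positive constants $C,c,\eta$ may change from line to line, and depend neither on $n$ nor on the element of $\PP$. Inequalities are meant for large $n$. We put $I=[\alpha_-/2,1+\alpha_+/2]$ and
\[
c_a=\int(1-\cos z)|z|^{-1-a}dz,\qquad f^{[a]}=\int f(z)|z|^{-1-a}dz .
\]
Where an estimator is undefined, it is given an arbitrary value.

\section{Conditional moments of symmetrized increments}\label{sec:moments}

Our statistics are functions of the vectors $D(t)=(D_1(t),D_2(t),D_3(t))$, where
\[
D_j(t)=X_{t+2jh}-2X_{t+(2j-1)h}+X_{t+(2j-2)h}.
\]
Instead of expanding their conditional moments in powers of $h$, we compare them with those of a L\'evy process. For $y\in U$, let
\begin{align*}
\psi(y,\xi)&=\tfrac12\sigma^2(y)\xi^2+c_{\alpha(y)}r(y)|\xi|^{\alpha(y)},\\
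\tilde\psi(y,\xi)&=\psi(y,\xi)+\int_{-1}^1(1-\cos\xi z)\frac{r(y)g(y,z)}{|z|^{1+\alpha(y)}}\,dz .
\end{align*}
Only the even part of $g$ contributes, so that
\begin{equation}\label{eq:psitilde}
\tilde\psi\ge0,\qquad|\tilde\psi(y,\xi)-\psi(y,\xi)|\le C|\xi|^{\alpha(y)-\delta}.
\end{equation}

\begin{proposition}\label{prop:cf}
There are $\eta_0>0$ and a neighborhood $U_0$ of $x$, depending only on $\PP$, with the following property. For all $\xi\in\R^3$ and $\Xi\ge2\vee\max_j|\xi_j|$, on the event that $y=X_t\in U_0$,
\[
\Big|E\big(\cos(\xi^\top D(t))\mid\F_t\big)-\exp\Big(-2h\sum_{j=1}^3\tilde\psi(y,\xi_j)\Big)\Big|\le Ch\,\Xi^{\alpha(y)-\delta-\eta_0}(1+h\Xi^2)^3 .
\]
\end{proposition}

Let $Z(\tau,\lambda,a)$ have characteristic function $\exp(-\tau\xi^2-\lambda c_a|\xi|^a)$. Given a scaling factor $u$, we associate with $\theta=(\sigma^2,\log r,\alpha)$ the values
\begin{equation}\label{eq:taulambda}
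\tau=hu^2\sigma^2,\qquad\lambda=2hru^\alpha .
\end{equation}

\begin{cor}\label{cor:mom}
Let $F(z)=\int\cos(\xi^\top z)\,\nu(d\xi)$ for a signed measure $\nu$ on $\R^3$, and let $1\le u\le h^{-1/2}$. Let $Z_1,Z_2,Z_3$ be independent copies of $Z(\tau,\lambda,\alpha)$, with parameters evaluated at $\theta(y)$. On the event that $y=X_t\in U_0$,
\[
\big|E(F(uD(t))\mid\F_t)-EF(Z_1,Z_2,Z_3)\big|\le Chu^{\alpha(y)-\delta}\int(1+|\xi|)^8\,|\nu|(d\xi).
\]
\end{cor}

Write $\Phi_f(\tau,\lambda,a)=Ef(Z(\tau,\lambda,a))$. Suppose that $f$ is smooth, even, zero at the origin and constant outside a compact set. Then $f(z)=\int(1-\cos\xi z)\nu(\xi)d\xi$ for a Schwartz function $\nu$, and Corollary \ref{cor:mom} applies to sums and products of such functions of linear forms. Moreover,
\begin{equation}\label{eq:Phi}
\Phi_f(\tau,\lambda,a)=\int\big(1-e^{-\tau\xi^2-\lambda c_a|\xi|^a}\big)\nu(\xi)\,d\xi,\qquad\partial_\lambda\Phi_f(0,0,a)=f^{[a]}.
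\end{equation}
In particular, $\Phi_f$ is smooth on $[0,\infty)^2\times I$, up to the boundary.

\section{Nonparametric jump activity estimation}\label{sec:clt}

The amount of data near $x$ is measured by the occupation density $O_T$ of $(X_t)_{t\le T}$ at $x$, constructed in Lemma \ref{lem:occ}. We put $m_T=O_T/T$. If $X$ is stationary and ergodic with a density $m$ which is continuous at $x$, then $m_T\to m(x)$ in probability as $T\to\infty$.

We smooth by local polynomials. Let $G\in\C^2$ be a probability density supported in $[-1,1]$, and $\pi(t)=(1,t,\dots,t^k)^\top$. A bandwidth $b$ is \emph{admissible} if $h^{1/2-c}\le b\le h^c$ for some fixed $c>0$. For $0\le i<n'=n/6$, let $y_i=X_{6ih}$, $t_i=(y_i-x)/b$ and $D_{ij}=D_j(6ih)$. For responses $Y_i$, set
\[
\langle Y\rangle_b=e_1^\top\hat\Sigma^{-1}\frac1{n'b}\sum_i\pi(t_i)G(t_i)Y_i,\qquad
\hat\Sigma=\frac1{n'b}\sum_i\pi(t_i)\pi(t_i)^\top G(t_i).
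\]
The equivalent kernel is $G^*=e_1^\top\Sigma^{-1}\pi G$, where $\Sigma=\int\pi\pi^\top G$.

From now on, $f:\R\to[0,1]$ is a smooth even function which vanishes on $[-1,1]$ and equals one outside $[-2,2]$. Let $f_j(z)=f(jz)$ for $j=1,2$, and
\[
u=(16Kh\ell)^{-1/2},\qquad[F]_i=\frac13\sum_{j=1}^3F(uD_{ij}).
\]
With $\Phi_j^\circ(\tau,\lambda,a)=\Phi_{f_j}(\tau,\lambda,a)-\Phi_{f_j}(\tau,0,a)$, define
\begin{align*}
\Gamma(s,\Lambda,a)&=\Big(s+\frac{c_ae^\Lambda}{hu^2},\ \log\Phi^\circ_1(hu^2s,e^\Lambda,a),\ \log\Phi^\circ_2(hu^2s,e^\Lambda,a)\Big),\\
\hat\Gamma_b&=\Big(-\frac{\log\langle[\cos]\rangle_b}{hu^2},\ \log\langle[f_1]\rangle_b,\ \log\langle[f_2]\rangle_b\Big).
\end{align*}
Let $(\tilde\sigma_b^2,\tilde\Lambda_b,\tilde\alpha_b)$ minimize the Euclidean distance $|\Gamma-\hat\Gamma_b|$ over $\Theta_n=[0,2K]\times[\log h,-2\log\ell]\times I$.

A second bandwidth $b_0=b\ell^{-1/\beta}$ reduces the bias of $\tilde\alpha_b$. Given a preliminary estimator $\check\alpha$, and estimators $\check\Lambda_b,\check\Lambda_{b_0}$ of $\log\lambda$ at a scale $u_*$, we define
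\begin{equation}\label{eq:final}
\log\hat r=\check\Lambda_b-\log(2h)-\check\alpha\log u_*,\qquad
\hat\alpha=\frac{\check\Lambda_{b_0}-\log(2h\hat r)}{\log u_*}.
\end{equation}
Thus $r$ is estimated on the wide window, and then treated as known on the narrow one. In this section we take $\check\alpha=\tilde\alpha_b$, $\check\Lambda=\tilde\Lambda$ and $u_*=u$.

\begin{theorem}\label{thm:clt}
Let $X$ belong to $\PP$, and write $\alpha=\alpha(x)$. Assume one of the following.
\begin{itemize}
\item[(i)] $T\to\infty$, and $m_T$ converges in probability to a positive constant.
\item[(ii)] $T$ is fixed, $P(m_T>0)>0$, and the filtration is generated by $X_0$, a Brownian motion and a Poisson random measure, which are independent.
\end{itemize}
Let $b$ be admissible, with
\[
Tbu^\alpha/\ell\to\infty,\qquad Tbu^{\alpha-2\delta}\to0,\qquad Tb^{2\beta+1}u^\alpha/\ell^2\to0 .
\]
Then, conditionally on $\{m_T>0\}$,
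\[
\sqrt{m_TTbu^\alpha}\begin{pmatrix}\hat\alpha-\alpha\\(\log\hat r-\log r(x))/\log u\end{pmatrix}\Rightarrow W\begin{pmatrix}1\\-1\end{pmatrix},\qquad W\sim\mathcal N(0,s^2),
\]
where
\[
s^2=\frac{\int G^*(t)^2dt}{r(x)(f^{[\alpha]}\log2)^2}\int\frac{(f(z)-2^{-\alpha}f(2z))^2}{|z|^{1+\alpha}}\,dz .
\]
The same holds with the observable quantity $\hat\Sigma_{11}$ in place of $m_T$ in the normalization.
\end{theorem}

The variance has the same form as in \citet{M21}. His constraint $Tbh^2u^{8-\alpha}\to0$ has disappeared, and his condition $Tb^3u^\alpha(\log u)^2\to0$ is relaxed. The two coordinates have opposite signs because overestimating $\alpha$ lowers $\hat r$.

\section{Minimax rates for stable-like processes}\label{sec:minimax}

A path which stays away from $x$ is of little use, so errors are counted on the event $\{m_T\ge m_0\}$. In the ergodic case with $T\to\infty$, its probability tends to one for every $m_0<m(x)$.

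\begin{theorem}\label{thm:upper}
The estimators $\hat\alpha,\hat r$ constructed below satisfy, for every $m_0>0$,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{P\in\PP}P\Big(|\hat\alpha-\alpha(x)|+\frac{|\hat r-r(x)|}\ell>M\epsilon_n(\alpha(x)),\ m_T\ge m_0\Big)=0 .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $K$ be large enough, depending on $\alpha_\pm$. For $a\in(\alpha_-,\alpha_+)$, let $\PP_n(a)$ consist of the elements of $\PP$ with $|\alpha(x)-a|\le1/\ell$. There are $c,m_0>0$ such that
\[
\liminf_{n\to\infty}\inf_{\hat\alpha}\sup_{P\in\PP_n(a)}P\big(|\hat\alpha-\alpha(x)|\ge c\,\epsilon_n(a),\ m_T\ge m_0\big)>0,
\]
where the infimum is over all estimators. The same holds for $r(x)$, with $\ell\epsilon_n(a)$ in place of $\epsilon_n(a)$.
\end{theorem}

The bounds match, since $\epsilon_n(\alpha(x))\asymp\epsilon_n(a)$ on $\PP_n(a)$. For $T=h^{-p}$ with $p\ge0$, they give
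\[
\epsilon_n(a)\asymp\begin{cases}
\big((h\ell)^{a/2}/T\big)^{\beta/(2\beta+1)}\ell^{-1/(2\beta+1)},&p<\delta_*-a/2,\\
(h\ell)^{\delta/2},&\delta_*-a/2<p<\delta_*+1-a,\\
(h/\ell)^{\delta/2},&p>\delta_*+1-a .
\end{cases}
\]
In the first regime, the accuracy is limited by the number of jumps which stand out from the Brownian motion. In the second, it is limited by the remainder $g$ at the size $\sqrt{h\ell}$ of these jumps. In the third, there are enough data to deconvolve the Brownian motion, and jumps of size $\sqrt{h/\ell}$ become informative. Formula \eqref{eq:rate} also covers both transitions. For example, if $\beta=2$, $T=1$ and $\delta>2a/5$, the minimax rate is $h^{a/5}\ell^{(a-1)/5}$.

The lower bound only uses symmetric jumps with integrable tails, $\sigma\equiv1$ and a linear mean-reverting drift. If the first term of \eqref{eq:rate} dominates, it holds even with $g\equiv0$. In \citet{M21}, the $y$-derivatives of $g$ are also assumed to be $\OO(|z|^\delta)$. Under this narrower condition, Cases 1 and 4 of our proof still give the lower bound \eqref{eq:rate} with $1/\ell$ in place of $L$, so that at most a factor $\ell^\delta$ could be gained.

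We now construct the estimators. At scales below $\sqrt{h\ell}$, the unknown volatility contributes far more to the moments than the jumps do, and we remove it by an identity in law. For $\gamma\in I$, let $p_\gamma>q_\gamma>0$ be the unique solution of
\begin{equation}\label{eq:pq}
p_\gamma^2+2q_\gamma^2=2,\qquad p_\gamma^\gamma+2q_\gamma^\gamma=2 .
\end{equation}
For independent copies $Z_j$ of $Z(\tau,\lambda,\alpha)$, the variables $p_\gamma Z_1+q_\gamma Z_2+q_\gamma Z_3$ and $Z_1+Z_2$ have the same law if and only if $\gamma=\alpha$, whatever the values of $\tau$ and $\lambda>0$.

First compute $\tilde\alpha_{b}$ with bandwidth $h^{\alpha_-/4}$, and round it to the nearest point $a\in\ell^{-1}\mathbb Z$. Evaluate $S$, $L$ and $\epsilon=\epsilon_n(a)$ at this point. For a large constant $C_0$, depending only on $\PP$, $f$ and $p_0$, put
\[
b=(\ell\epsilon)^{1/\beta},\qquad b_0=\epsilon^{1/\beta},\qquad\bar u=(C_0hL)^{-1/2}.
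\]
Let $f_*=f$ if $S\le1$, and $f_*=1-\cos$ if $S>1$. Define
\begin{align*}
Y_i^\gamma&=f_*\big(\bar u(p_\gamma D_{i1}+q_\gamma D_{i2}+q_\gamma D_{i3})\big)-f_*\big(\bar u(D_{i1}+D_{i2})\big),\\
\check\alpha&=\min\{\gamma\in I\cap\epsilon\mathbb Z:\ \langle Y^\gamma\rangle_b>0\}.
\end{align*}
If $S\le1$, take $\check\Lambda=\tilde\Lambda$ and $u_*=u$. If $S>1$, take $u_*=\bar u$ and, for $b'\in\{b,b_0\}$,
\begin{equation}\label{eq:LambdaF}
\exp(\check\Lambda_{b'})=\frac1{c_{\check\alpha}(2-2^{\check\alpha/2})}\log\frac{\langle\cos(\sqrt2\,\bar uD_{\cdot1})\rangle_{b'}}{\langle\cos(\bar u(D_{\cdot1}+D_{\cdot2}))\rangle_{b'}}.
\end{equation}
The estimators of Theorem \ref{thm:upper} are then given by \eqref{eq:final}.

\section{Proofs}\label{sec:proofs}

\subsection{Conditional moments}

\begin{proof}[Proof of Proposition \ref{prop:cf}]
\underline{Step 1: the symbol.}
Let $\delta'=0$ if $\delta<1$, and $\delta'=\delta/2$ otherwise. Then $\delta'>\delta-1$ and $|g|+|\partial_yg|\le C|z|^{\delta'}$. For $\delta\ge1$, this follows by interpolating between the bounds on $g$ and $\partial_y^2g$. The interval with endpoints $(\alpha(x)-\delta'-1)\vee0$ and $(\alpha(x)-\delta)\wedge1$ has length at least
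\[
4\eta_0:=\min(1+\delta'-\delta,\ 2-\alpha_+,\ \alpha_--\delta,\ 1).
\]
Let $\kappa$ be its midpoint. Let $U'\subset U$ be the interval with center $x$ and radius $R\wedge(\eta_0/K)$, and let $U_0$ be its middle half. For $y\in U'$,
\[
\alpha(y)-\delta'-1+\eta_0\le\kappa\le\alpha(y)-\delta-\eta_0 .
\]
Hence $r(y)g(y,z)|z|^{-1-\alpha(y)}$ and its $y$-derivative are bounded by $C|z|^{-2-\kappa}$. Put $Q=\psi+\chi$, where
\[
\chi(y,\xi)=-i\mu(y)\xi+\int_{-1}^1(1-e^{i\xi z}+i\xi z)\frac{r(y)g(y,z)}{|z|^{1+\alpha(y)}}\,dz .
\]
Then $\Re Q=\tilde\psi\ge0$ and $Q(y,-\xi)=\overline{Q(y,\xi)}$. By (J), the symbol $-e^{-i\xi y}\A e^{i\xi\cdot}(y)$ equals $Q(y,\xi)+\OO(1)$. For $y,y'\in U'$ and $|\xi|\le\Xi+2$, we have
\begin{equation}\label{eq:symb}
\begin{gathered}
|\chi|\le C\Xi^{1+\kappa},\qquad|\partial_\xi\chi|\le C\Xi^\kappa,\qquad|\chi(y,\xi)-\chi(y',\xi)|\le C\Xi^{1+\kappa}|y-y'|,\\
|\partial_y^j\psi|\le C\Xi^2,\qquad|\partial_y^j\psi(y,\xi+1)-\partial_y^j\psi(y,\xi-1)|\le C\Xi\qquad(j\le2).
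\end{gathered}
\end{equation}
The first line follows by splitting the integral at $|z|=1/\Xi$, since $2\eta_0\le\kappa\le1-2\eta_0$.

\underline{Step 2: a first expansion.}
Shift time so that the block starts at zero. Expectations are conditional on $\F_0$, with $y=X_0\in U_0$. Let $W_t=X_t-y$, and let $\zeta$ be the exit time from $U'$. It\^o's formula for $W^2/(1+W^2)$, stopped at $\zeta$, gives
\[
P(\zeta\le6h)\le Ch,\qquad E(W_t^2\wedge1)\le Ch\quad(t\le6h).
\]
For a deterministic step function $\xi=(\xi_s)$ bounded by $\Xi+1$, put $V_t=\int_0^t\xi_sdX_s$ and
\[
\varphi_t(\xi)=Ee^{iV_t},\qquad\mathsf s_t(\xi)=E(e^{iV_t}\sin W_t),\qquad\mathcal E_{s,t}(\xi)=\exp\Big(-\int_s^tQ(y,\xi_v)dv\Big).
\]
Note that $|\mathcal E_{s,t}|\le1$. For $s<\zeta$, by \eqref{eq:symb}, the symbol at $(X_s,\xi_s)$ equals
\[
Q(y,\xi_s)+\partial_y\psi(y,\xi_s)\sin W_s+\OO\big(\Xi^2W_s^2+\Xi^{1+\kappa}|W_s|+1\big).
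\]
Apply It\^o's formula to $s\mapsto e^{iV_s}\mathcal E_{s,t}(\xi)$ up to $t\wedge\zeta$. Removing the stopping afterwards costs $\OO(h+h^2\Xi^2)$. With $\varpi=1+h\Xi^2$, we obtain
\begin{equation}\label{eq:duh}
\varphi_t(\xi)=\mathcal E_{0,t}(\xi)-\int_0^t\mathcal E_{s,t}(\xi)\,\partial_y\psi(y,\xi_s)\,\mathsf s_s(\xi)\,ds+\OO(h\Xi^\kappa\varpi).
\end{equation}

\underline{Step 3: iteration.}
Let $|\xi_s|\le\Xi$, and write $\nabla F(\xi)=F(\xi+1)-F(\xi-1)$. Then $\mathsf s_t=\nabla\varphi_t/(2i)$. The three factors under the integral in \eqref{eq:duh} are bounded by $1$, $C\Xi^2$ and $C\sqrt h$. Their differences $\nabla$ are bounded by $Ch\Xi$, $C\Xi$ and $2E\sin^2W_s\le Ch$, respectively. Thus $\nabla$ of the integral is at most
\[
Ch\big(h^{3/2}\Xi^3+h^{1/2}\Xi+h\Xi^2\big)\le Ch\varpi^2,
\]
and \eqref{eq:duh} yields $\mathsf s_s=\nabla\mathcal E_{0,s}/(2i)+\OO(h\Xi^\kappa\varpi^2)$. Consequently,
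\[
\Re\big(\mathcal E_{s,6h}(\xi)\mathsf s_s(\xi)\big)=\tfrac12\Im(e^{-z_+}-e^{-z_-})+\OO(h\Xi^\kappa\varpi^2),
\]
where $z_\pm=\int_0^sQ(y,\xi_v\pm1)dv+\int_s^{6h}Q(y,\xi_v)dv$. Since $\Re z_\pm\ge0$ and $\psi$ is real,
\[
|\Im(e^{-z_+}-e^{-z_-})|\le|\Im(z_+-z_-)|+|\Im z_-|\,|\Re(z_+-z_-)|\le Ch\Xi^\kappa+Ch^2\Xi^{2+\kappa}.
\]
Taking real parts in \eqref{eq:duh} now gives $\Re\varphi_{6h}=\Re\mathcal E_{0,6h}+\OO(h\Xi^\kappa\varpi^3)$. Finally, let the step function take the values $-\xi_1,\xi_1,-\xi_2,\xi_2,-\xi_3,\xi_3$ on consecutive intervals of length $h$. Then $V_{6h}=\xi^\top D$ and $\mathcal E_{0,6h}=\exp(-2h\sum_j\tilde\psi(y,\xi_j))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mom}]
Apply Proposition \ref{prop:cf} to $u\xi$ with $\Xi=u(2+|\xi|)$. Replace $\tilde\psi$ by $\psi$ using \eqref{eq:psitilde}, and integrate against $\nu$.
\end{proof}

\subsection{Occupation density and local smoothing}

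\begin{lemma}\label{lem:occ}
There is a continuous, adapted, nondecreasing process $O$ with $EO_T\le CT$ for $T\ge1$, such that the following holds. Let $\phi$ be supported in $[-1,1]$ with $\|\phi\|_{\C^2}\le1$, let $b\le R/2$, and put $\phi_b(y)=b^{-1}\phi((y-x)/b)$. For $T\ge1$ and $0<H\le1$,
\begin{align}
E\sup_{t\le T}\Big|\int_0^t\phi_b(X_s)ds-O_t\int\phi\Big|&\le CTb^\eta,\label{eq:occ1}\\
E\sup_{t\le T}\Big|H\sum_{iH<t}\phi_b(X_{iH})-\int_0^t\phi_b(X_s)ds\Big|&\le CTHb^{-2}.\label{eq:occ2}
\end{align}
\end{lemma}

\begin{proof}
Take $x=0$. Let $\phi$ first be any continuous probability density supported in $[-R,R]$. Multiply the convex, $1$-Lipschitz function $\int|y-w|\phi(w)dw$ by a fixed smooth cutoff which equals one on $[-2R,2R]$ and vanishes outside $[-3R,3R]$. The product $F$ satisfies $\A F\ge\sigma^2\phi-C$. Indeed, the drift and the jumps larger than $R/2$ contribute a bounded amount. The smaller jumps contribute a nonnegative amount if $|y|\le3R/2$, and a bounded amount otherwise. It\^o's formula gives $E\int_0^T\phi(X_t)dt\le CT$. Thus the expected occupation measure has a density bounded by $CT$ on $(-R,R)$.

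Next let $F\in\C^2$ with $F'$ supported in $[-b,b]$, and let $M^F$ be the martingale part of $F(X)$. Then
\begin{align}
E\langle M^F\rangle_T&\le CT\big(\|F'\|_2^2+\|F\|_\infty^2\big),\label{eq:br}\\
E\int_0^T\big|\A F-\tfrac12\sigma^2F''\big|(X_t)dt&\le CT\Big(\|F\|_\infty+\|F'\|_1+\int_0^1\frac{z^2\|F''\|_1\wedge z\|F'\|_1}{z^{1+\alpha_+}}dz\Big).\label{eq:dr}
\end{align}
For states in $(-R,R)$, these bounds follow from the density bound, Taylor's formula and Fubini's theorem. For the other states, only jumps of size at least $R/2$ contribute, and (J) applies.

Now let $\phi,\tilde\phi$ be as in the statement, with equal integrals, and let $b'\le b$. Solve $F''=\phi_b-\tilde\phi_{b'}$ with $F=0$ to the left of $-b$. Then $F'$ is bounded and supported in $[-b,b]$, $\|F\|_\infty\le Cb$ and $\|F''\|_1\le C$. Use $z^2\wedge bz\le b^\eta z^{2-\eta}$ with $\eta=\frac12\wedge(1-\frac{\alpha_+}2)$. It\^o's formula, \eqref{eq:br}, \eqref{eq:dr} and Doob's inequality give
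\[
E\sup_{t\le T}\Big|\int_0^t\sigma^2(X_s)(\phi_b-\tilde\phi_{b'})(X_s)ds\Big|\le CTb^\eta .
\]
Replacing $\sigma^2(X_s)$ by $\sigma^2(0)$ costs $CTb$. Hence the processes $\int_0^\cdot\phi_b(X_s)ds$ are Cauchy as $b\to0$, with a limit depending on $\phi$ only through $\int\phi$. This defines $O$ and proves \eqref{eq:occ1}.

Finally, at grid points $t$, the difference in \eqref{eq:occ2} equals $-\int_0^t(H\lceil s/H\rceil-s)\,d\phi_b(X_s)$. By \eqref{eq:br} and \eqref{eq:dr} with $F=\phi_b$, its expected supremum is at most $CH(Tb^{-2}+\sqrt Tb^{-3/2})$. Between grid points, the additional error is at most $CH/b$.
\end{proof}

In particular, $\hat\Sigma_{11}-m_T\to0$ in probability for admissible $b$, uniformly over $\PP$. The convergence $m_T\to m(x)$ in the ergodic case follows from \eqref{eq:occ1}, by letting first $T\to\infty$ and then $b\to0$.

Let $E_i$ and $\operatorname{Var}_i$ denote conditional moments given $\F_{6ih}$. Define the deterministic vector
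\[
\bar\theta_b=(\bar\sigma^2_b,\overline{\log r}_b,\bar\alpha_b)=\int G^*(t)\theta(x+bt)dt=\theta(x)+\OO(b^\beta).
\]

\begin{lemma}\label{lem:smooth}
Let $b$ be admissible and $m_0>0$. There are events $\Omega_n\subset\{m_T\ge m_0\}$ with $\sup_\PP P(\{m_T\ge m_0\}\setminus\Omega_n)\to0$, on which $\|\hat\Sigma^{-1}-(m_T\Sigma)^{-1}\|\le h^\eta$, with the following property. Let $Y_i$ be bounded and $\F_{6(i+1)h}$-measurable, and suppose that
\[
|E_iY_i-\Psi(\theta(y_i))|\le B,\qquad\operatorname{Var}_iY_i\le V\qquad\text{if }|y_i-x|\le b .
\]
Suppose that the derivatives of $\Psi$ of orders $1,\dots,k+1$ are bounded by $C\ell^{k+1}A$ within distance $1/\ell$ of $\theta(x)$. Then, on $\Omega_n$,
\[
\big|\langle Y\rangle_b-\Psi(\bar\theta_b)-e_1^\top\hat\Sigma^{-1}\mathcal M\big|\le C(B+Ab^\beta h^\eta),
\]
where $\mathcal M=\frac1{n'b}\sum_i\pi(t_i)G(t_i)(Y_i-E_iY_i)$ satisfies $E|\mathcal M|^2\le CV/(nb)$.
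\end{lemma}

\begin{proof}
Write $\theta=\theta_0+\theta_1$, where $\theta_0$ is the Taylor polynomial of degree $k$ at $x$. Since $\beta\ge2$, the entries of $\pi\pi^\top G$ and of $b^{-\beta}\theta_1(x+b\,\cdot)\pi^\top G$ are bounded in $\C^2$. Let $\Omega_n$ be the event that $m_T\ge m_0$ and that $|\frac1{n'b}\sum_i\phi(t_i)-m_T\int\phi|\le h^{2\eta}$ for each such entry $\phi$. For small $\eta$, Lemma \ref{lem:occ} gives the claim on its probability.

On $\Omega_n$, the bound on $\hat\Sigma^{-1}$ holds, the weights of $\langle\cdot\rangle_b$ have bounded absolute sum, and
\[
\langle\theta_1(y_\cdot)\rangle_b=\bar\theta_b-\theta(x)+\OO(b^\beta h^\eta).
\]
For $|y-x|\le b$, Taylor's formula gives
\[
\Psi(\theta(y))=P(y)+\Psi'(\theta(x))\theta_1(y)+\OO(\ell^{k+1}Ab^{k+1}),
\]
where $P$ is the Taylor polynomial of degree $k$ of $\Psi\circ\theta_0$. The smoother reproduces $P(x)=\Psi(\theta(x))$. Since $k+1>\beta$ and $b\le h^c$, we get $\langle\Psi(\theta(y_\cdot))\rangle_b=\Psi(\bar\theta_b)+\OO(Ab^\beta h^\eta)$ after decreasing $\eta$. The bound on $\mathcal M$ follows from the orthogonality of martingale differences and $E\sum_iG(t_i)\le Cnb$.
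\end{proof}

\subsection{Jump activity estimation}

In this subsection, the symbols $\OO_P$ and $o_P$ refer to the event $\{m_T\ge m_0\}$. The $\OO_P$ bounds are uniform over $\PP$. Put $\bar\Lambda_b=\log(2h)+\overline{\log r}_b+\bar\alpha_b\log u_*$. Since $\log u_*\asymp\ell$ and $b_0^\beta=b^\beta/\ell$, definition \eqref{eq:final} gives
\begin{equation}\label{eq:alg}
\begin{aligned}
\hat\alpha-\alpha(x)&=(\check\alpha-\bar\alpha_b)+\OO(\mathcal R/\ell),\\
(\log\hat r-\log r(x))/\log u_*&=-(\check\alpha-\bar\alpha_b)+\OO(\mathcal R/\ell),
\end{aligned}
\end{equation}
where $\mathcal R=b^\beta+|\check\Lambda_b-\bar\Lambda_b|+|\check\Lambda_{b_0}-\bar\Lambda_{b_0}|$.

\subsubsection{Moment equations}

\begin{lemma}\label{lem:gmm}
Let $u_*=u$ and $N=Tu^{\alpha(x)}$, and let $b$ be admissible with $Nb\to\infty$. Put $\Delta=(\Delta_0,\Delta_1,\Delta_2)=\hat\Gamma_b-\Gamma(\bar\sigma_b^2,\bar\Lambda_b,\bar\alpha_b)$. Then $\Delta$, $\tilde\Lambda_b-\bar\Lambda_b$ and $\tilde\alpha_b-\bar\alpha_b$ are $\OO_P(e_b)$, where
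\[
e_b=(Nb)^{-1/2}+u^{-\delta}+b^\beta h^\eta .
\]
Moreover, $\tilde\alpha_b-\bar\alpha_b=(\Delta_2-\Delta_1)/\log2+\OO_P(e_b/\ell)$.
\end{lemma}

\begin{proof}
Let $\lambda_n=hu^{\alpha(x)}$. Within distance $1/\ell$ of $\theta(x)$, we have $\lambda\asymp\lambda_n$ in \eqref{eq:taulambda}, and each differentiation in $\theta$ costs at most a factor $C\ell$. At $\theta(y)$ we have $\tau\le1/(16\ell)$, so the Gaussian tail bound gives $\Phi_{f_j}(\tau,0,\alpha)\le2e^{-1/(16\tau)}\le2h$. By Corollary \ref{cor:mom}, \eqref{eq:Phi} and $[f_j]_i^2\le[f_j]_i$, Lemma \ref{lem:smooth} applies to $[f_j]$ with
\[
\Psi=\Phi_j^\circ\asymp\lambda_n,\qquad A=\lambda_n,\qquad V=C\lambda_n,\qquad B=C\lambda_nu^{-\delta}.
\]
It applies to $[\cos]$ with $\Psi=e^{-\tau-c_\alpha\lambda}$, $A=V=1$ and the same $B$. The factor $(hu^2)^{-1}\asymp\ell$ in $\Delta_0$ is absorbed by $\ell\sqrt{\lambda_n}\to0$ and by decreasing $\eta$. Hence $\Delta=\OO_P(e_b)$.

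By \eqref{eq:Phi}, the function $\Phi_j^\circ(\tau,\lambda,a)/\lambda$ is smooth, with value $j^af^{[a]}>0$ at $\tau=\lambda=0$. On the convex set $\Theta_n$, the map $\Gamma$ therefore differs from
\[
\Gamma^0(s,\Lambda,a)=\big(s,\ \Lambda+\log f^{[a]},\ \Lambda+\log f^{[a]}+a\log2\big)
\]
by a map with Lipschitz constant $\OO(1/\ell)$. As $\Gamma^0$ has a Lipschitz inverse, so does $\Gamma$. The minimizer is thus within $C|\Delta|$ of $(\bar\sigma_b^2,\bar\Lambda_b,\bar\alpha_b)$. For small $|\Delta|$ it is an interior point, and it solves $\Gamma=\hat\Gamma_b$ because the Jacobian is invertible. Subtracting the second equation from the third proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The rate conditions give $Nb_0\to\infty$, $\sqrt{Nb}\,(u^{-\delta}+b^\beta/\ell)\to0$ and $\sqrt{Nb}\,e_{b_0}/\ell\to0$. By \eqref{eq:alg}, it suffices to treat $\tilde\alpha_b-\bar\alpha_b$. Let $\tilde f=2^{-\alpha}f_2-f_1$. At $\bar\theta_b$ we have $\Phi_j^\circ\sim2hr(x)u^\alpha j^\alpha f^{[\alpha]}$. Linearizing the logarithms and using Lemmas \ref{lem:smooth} and \ref{lem:gmm}, we obtain
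\[
\sqrt{Nb}\,(\tilde\alpha_b-\bar\alpha_b)=\frac1{m_T}\sum_i\zeta_i+o_P(1),\qquad
\zeta_i=\frac{3G^*(t_i)([\tilde f]_i-E_i[\tilde f]_i)}{\sqrt{Nb}\;r(x)f^{[\alpha]}\log2}.
\]
Apply Corollary \ref{cor:mom} to $[\tilde f]_i$ and its square, and use \eqref{eq:Phi} and the Gaussian tail bound above. Uniformly in $|y_i-x|\le b$, this gives
\[
\operatorname{Var}_i[\tilde f]_i=\tfrac23hr(x)u^\alpha(\tilde f^2)^{[\alpha]}(1+o(1)).
\]
Lemma \ref{lem:occ} yields $\sum_{6ih<t}E_i\zeta_i^2-s^2O_t/T\to0$ in probability, uniformly in $t\le T$. Also $|\zeta_i|\le C(Nb)^{-1/2}\to0$. In case (i), the martingale central limit theorem completes the proof.

In case (ii), we use its stable version \citep[Theorem IX.7.28]{JS03}. It yields a centered, conditionally Gaussian limit with variance $s^2m_T$, provided that also $\sum_iE_i(\zeta_i\Delta_iM)\to0$ in probability on each time interval, for every square integrable martingale $M$. Here $\Delta_iM$ is the increment over the $i$-th block. Such a sum is bounded by
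\[
\Big(\sum_iE_i\zeta_i^2\Big)^{1/2}\Big(\sum_i\one_{|y_i-x|\le b}\,E_i\Delta_i\langle M\rangle\Big)^{1/2}.
\]
By martingale representation, $\langle M\rangle$ is absolutely continuous. By Lemma \ref{lem:occ}, the blocks with $|y_i-x|\le b$ have $P\otimes dt$-measure $\OO(b)$. Thus the second factor tends to zero in $L^2$. The claim follows from stable convergence on $\{m_T\ge m_0\}$, upon letting $m_0\downarrow0$.
\end{proof}

\subsubsection{The minimax upper bound}

We record that $c/\ell\le L\le C\ell$, and that $c(h/\ell)^{\delta/2}\le\epsilon\le h^c$. Since $\delta<2\le\beta$, the bandwidths $b=(\ell\epsilon)^{1/\beta}$ and $b_0$ are admissible. Moreover, $Tb\epsilon^2=T\ell^{1/\beta}\epsilon^{2+1/\beta}$, so that \eqref{eq:SL} and \eqref{eq:rate} give
\begin{equation}\label{eq:balance}
Tb\epsilon^2=(h\ell)^{a/2}\ \vee\ h^{a-1}SL^{\delta_*}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
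\underline{Step 1: the pilot and the weights.}
By Lemma \ref{lem:gmm}, the pilot has error $\OO_P(h^\eta)$. Outside an event of vanishing probability, $a$ is therefore one of at most three grid points with $|a-\alpha(x)|\le1/\ell$. By a union bound, we may treat $a$ as deterministic.

The function $q\mapsto(2-2q^2)^{\gamma/2}+2q^\gamma$ increases strictly on $[0,\sqrt{2/3}]$, from $2^{\gamma/2}<2$ to $3(2/3)^{\gamma/2}>2$. So \eqref{eq:pq} has a unique solution with $p_\gamma>q_\gamma$, and $c\le q_\gamma\le\sqrt{2/3}$. The function $d_\gamma(\alpha)=p_\gamma^\alpha+2q_\gamma^\alpha-2$ vanishes at $\gamma$ and at $2$, and $d_\gamma''\ge c$ on $[0,2]$. Hence
\begin{equation}\label{eq:d}
d_\gamma(\alpha)/(\gamma-\alpha)\ge c,\qquad\alpha,\gamma\in I,\quad\alpha\ne\gamma .
\end{equation}
Define $\tau,\lambda$ by \eqref{eq:taulambda} with $\bar u$ in place of $u$. The L\'evy approximation of $E_iY_i^\gamma$ is
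\begin{align*}
\Psi_\gamma(\theta)&=\Phi_{f_*}\big(2\tau,(2+d_\gamma(\alpha))\lambda,\alpha\big)-\Phi_{f_*}(2\tau,2\lambda,\alpha)\\
&=d_\gamma(\alpha)\,\lambda\int_0^1\partial_\lambda\Phi_{f_*}\big(2\tau,(2+td_\gamma(\alpha))\lambda,\alpha\big)dt .
\end{align*}
We claim that, for a suitable $A$ and uniformly in $\gamma$, Lemma \ref{lem:smooth} applies to $Y^\gamma$ and $\Psi_\gamma$, with
\begin{equation}\label{eq:three}
\frac{\Psi_\gamma(\bar\theta_b)}{\gamma-\bar\alpha_b}\ge cA,\qquad B\le CA\epsilon,\qquad\frac V{nb}\le CA^2\epsilon^2 .
\end{equation}

\underline{Step 2: the case $S\le1$.}
Here $L\ge1$ and $e^{-2L}\le S$. Take $A=h\bar u^a$. For large $C_0$, $\tau$ is so small that the integrand in $\Psi_\gamma$ is bounded below, by \eqref{eq:Phi}. Together with \eqref{eq:d}, this gives the first claim. The derivative bounds follow from the smoothness of $\Phi_f$. Corollary \ref{cor:mom} gives $B=CA\bar u^{-\delta}\le CA\epsilon$.

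The square of $Y_i^\gamma$ is at most the sum of the two values of $f$ which define it. At $\theta(y)$, we have $\Phi_f(2\tau,0,\alpha)\le2e^{-1/(8\tau)}\le2e^{-3L}$ if $C_0\ge24K$. Thus we may take $V=C(A+e^{-3L})$. By \eqref{eq:balance},
\[
\frac V{nbA^2\epsilon^2}\le C\,\frac{(hL)^{a/2}+h^{a-1}L^ae^{-3L}}{Tb\epsilon^2}\le C+C\frac{L^ae^{-3L}}S\le C .
\]

\underline{Step 3: the case $S>1$.}
Here $1\le1/L\le\log(e+S)$, and $\Phi_{f_*}(\tau,\lambda,\alpha)=1-e^{-\tau-c_\alpha\lambda}$. Let $\tau_0=h\bar u^2\sigma^2(x)$, and take $A=h\bar u^ae^{-2\tau_0}$. Since $h\bar u^2\le C\ell$, the first claim and the derivative bounds follow from this explicit formula. As $S$ is at most a power of $1/h$, we can fix $C_0\ge8K$ so large that
\[
e^{2\tau_0}\le(e+S)^{2K/C_0}\le h^{-\eta_0/4}.
\]
Proposition \ref{prop:cf} and \eqref{eq:psitilde} then give
\[
B\le Ch\bar u^{a-\delta}\big(e^{-2\tau_0}+\bar u^{-\eta_0}\ell^3\big)\le CA\bar u^{-\delta}\le CA\epsilon .
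\]
With $V=4$, equation \eqref{eq:balance} and $\delta_*<3$ yield
\[
\frac V{nbA^2\epsilon^2}\le C\frac{L^{a-\delta_*}e^{4\tau_0}}S\le C\frac{(e+S)^{1/2}\log^3(e+S)}S\le C .
\]

\underline{Step 4: the preliminary estimator.}
Let $M$ be large and $|\gamma-\bar\alpha_b|\ge M\epsilon$. By \eqref{eq:three}, Lemma \ref{lem:smooth} and Chebyshev's inequality,
\[
P\big(\Omega_n,\ (\gamma-\bar\alpha_b)\langle Y^\gamma\rangle_b\le0\big)\le C\epsilon^2/(\gamma-\bar\alpha_b)^2 .
\]
The sum of these bounds over $\gamma\in\epsilon\mathbb Z$ is at most $C/M$. Hence $\check\alpha-\bar\alpha_b=\OO_P(\epsilon)$.

\underline{Step 5: the intensities.}
By \eqref{eq:alg}, it remains to prove $\check\Lambda_{b'}-\bar\Lambda_{b'}=\OO_P(\ell\epsilon)$ for $b'\in\{b,b_0\}$. If $S\le1$, then $\epsilon\ge h^{\delta/2}$, and $(Nb)^{-1/2}\le C\epsilon$ by \eqref{eq:balance}. Thus $e_{b'}\le C\ell\epsilon$, and Lemma \ref{lem:gmm} applies.

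If $S>1$, apply Lemma \ref{lem:smooth} to the denominator in \eqref{eq:LambdaF}, and to the numerator minus the denominator. The corresponding functions $\Psi$ are
\[
e^{-2\tau-2c_\alpha\lambda}\asymp e^{-2\tau_0}\qquad\text{and}\qquad e^{-2\tau-2c_\alpha\lambda}\big(e^{(2-2^{\alpha/2})c_\alpha\lambda}-1\big)\asymp A .
\]
They satisfy the derivative bounds with amplitudes $e^{-2\tau_0}$ and $A$, respectively, and $B,V$ are as in Step 3. So both are estimated at $\bar\theta_{b'}$ with relative error $\OO_P(\ell\epsilon)$. Their ratio tends to zero, so the logarithm in \eqref{eq:LambdaF} has relative error $\OO_P(\ell\epsilon)$ as well. Since also $\check\alpha-\bar\alpha_{b'}=\OO_P(\ell\epsilon)$, the claim follows.
\end{proof}

\subsection{The minimax lower bound}

\subsubsection{The two hypotheses}

Take $x=0$, $\mu(y)=-y$ and $\sigma\equiv1$. Under $P^0$, let $X$ be the stationary Ornstein--Uhlenbeck process with jump density
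\[
\rho_0(z)=|z|^{-1-a}(1\wedge|z|^{-1}).
\]
Let $\epsilon=\epsilon_n(a)$, $b=(\ell\epsilon)^{1/\beta}$ and $s_0=c_*\epsilon$ for a small $c_*\in(0,1)$. The constants $C$ below do not depend on $c_*$. Under $P^1$, the initial law, drift and volatility are unchanged, and the jump density is $\rho_{s(y)}(z)$, where
\[
\rho_s=\rho_0+k_s\quad(0\le s\le s_0),\qquad s(y)=s_0\,\phi(y/b).
\]
Here $\phi$ is smooth and supported in $[-1,1]$, with $0\le\phi\le1=\phi(0)$, except in Case 4.

To define $k_s$, fix a real, even Schwartz function $\omega$ whose Fourier transform $\hat\omega$ equals one on $[-1,1]$. Put
\begin{align*}
j_s(z)&=|z|^{-1-a}(|z|^{-s}-1)\one_{|z|\le1},\\
\omega_s(z)&=\int\big[\tfrac12\omega(z+z')+\tfrac12\omega(z-z')-\omega(z)\big]j_s(z')dz' .
\end{align*}
For small $s$, the map $s\mapsto\omega_s$ is smooth with values in the Schwartz space, and $\omega_0=0$. Since $\hat\omega_s(\xi)=-\hat\omega(\xi)\int(1-\cos\xi z)j_s(z)dz$, we have
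\begin{equation}\label{eq:highpass}
\Big|\int(1-\cos\xi z)\,\partial_s(j_s-\omega_s)(z)dz\Big|\le C\xi^2\one_{|\xi|>1}.
\end{equation}
Let $\eta_1=(a-\delta)/4$ and $c_1=(2-a)/8$. Case 1 applies if the first term of \eqref{eq:rate} is the larger one, and Cases 2--4 apply otherwise.
\begin{itemize}
\item[] \emph{Case 1.} $v^2=c_1h\ell$ and $k_s(z)=|z|^{-1-a}((v/|z|)^s-1)\one_{|z|\le1}$.
\item[] \emph{Case 2} ($S\le1$). $v^2=hL/4$ and $k_s(z)=v^{-1-a}j_s(z/v)$.
\item[] \emph{Case 3} ($1<S\le h^{-\eta_1}$). $v^2=hL/40$ and $k_s(z)=v^{-1-a}(j_s-\omega_s)(z/v)\,e^{-4z^2/h}$.
\item[] \emph{Case 4} ($S>h^{-\eta_1}$). $v^2=h/(20\log n)$, $k_s$ as in Case 3, and $\phi\equiv1$.
\end{itemize}
In Cases 2--4 we have $v^\delta\asymp\epsilon$. In all cases, $ch/\ell\le v^2\le Ch\ell$ and $s_0\ell\to0$. It follows that
\begin{equation}\label{eq:kdot}
\rho_s\ge\rho_0/2,\qquad|\partial_sk_s(z)|\le C\ell\,\rho_0(z)\big(1+(\sqrt h/|z|)^{2c_1}\big).
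\end{equation}

A martingale problem is well posed if the drift is bounded, the diffusion coefficient is bounded, continuous and positive, and $y\mapsto\int_E(1\wedge z^2)\rho(y,z)dz$ is bounded and continuous for all Borel sets $E$ \citep{S75}. By localization, $P^1$ thus exists as a Markov process. It does not explode, because $\A\sqrt{1+y^2}\le C$.

We check that $P^1\in\PP_n(a)$. Condition (J) holds for large $K$ by \eqref{eq:kdot}. Take $\alpha(y)=a+s(y)$ and $\log r(y)=s(y)\log v$. Since $\ell\|s(\cdot)\|_{\C^\beta}\le Cc_*$, condition (SL2) holds. The remainder is $g(y,z)=g_{s(y)}(z)$, where, with $t=|z|/v$,
\[
g_s(z)=\begin{cases}
0,&\text{Case 1},\\
(t^s-1)\one_{t>1},&\text{Case 2},\\
(t^s-1)\big(1-e^{-4z^2/h}\one_{t\le1}\big)-e^{-4z^2/h}t^{1+a+s}\omega_s(t),&\text{Cases 3, 4}.
\end{cases}
\]
In the last line, $1-e^{-4z^2/h}\le4t^2$ because $v^2\le h$. For $|z|\le1$, we thus have $g_0=0$, $|\partial_sg_s|\le Ct^\delta$, and $|\partial_s^jg_s|\le C\ell^j$ for $j=1,2$. Hence $|g|\le Cc_*|z|^\delta$ and $\|g(\cdot,z)\|_{\C^2}\le Cc_*$, which gives (SL1) for small $c_*$.

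The values of $\alpha(0)$ under $P^0$ and $P^1$ differ by $c_*\epsilon$. Those of $r(0)$ differ by $1-v^{s_0}\asymp c_*\ell\epsilon$.

\subsubsection{A Hellinger bound}

Let $p^s_t(w-e^{-t}y)$ be the transition density of the Ornstein--Uhlenbeck process with constant jump density $\rho_s$. The law $p_t^s$ is infinitely divisible. For $t\le h$, its Gaussian variance is $\varsigma=(1-e^{-2t})/2\in[t/2,t]$, and its L\'evy density is $\int_0^te^{t'}\rho_s(e^{t'}z)dt'\ge ct\rho_0(z)$. Put $\|F\|_p^2=\int F^2/p$ and
\begin{gather*}
\mathcal B_{s,\vartheta}F(w)=\int\big[\tfrac12F(w+\vartheta z)+\tfrac12F(w-\vartheta z)-F(w)\big]\partial_sk_s(z)\,dz,\\
J(t)=\sup\big\{\|\mathcal B_{s',\vartheta}\,p_t^s\|_{p_t^s}:\ s,s'\in[0,s_0],\ \vartheta\in[\tfrac12,1]\big\}.
\end{gather*}
Let $H(y)=\|\sqrt{p^{(1)}(y,\cdot)}-\sqrt{p^{(0)}(y,\cdot)}\|_2$, where $p^{(j)}$ is the transition density over time $h$ under $P^j$. The next lemma includes the existence of $p^{(1)}$, and it requires no pointwise estimate of this density.

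\begin{lemma}\label{lem:hell}
For every $y$,
\[
H(y)\le hJ(h)s(y)+\int_0^hJ(h-t)\big(E^1_y|s(X_t)-s(y)|^2\big)^{1/2}dt .
\]
\end{lemma}

\begin{proof}
For a differentiable curve $Q_t$ of positive densities, Minkowski's inequality gives
\[
\|\sqrt{Q_{t_1}}-\sqrt{Q_{t_0}}\|_2\le\frac12\int_{t_0}^{t_1}\|\partial_tQ_t\|_{Q_t}dt .
\]
Differentiating the characteristic function shows that $\partial_sp_h^s=\int_0^h\mathcal B_{s,e^{-t}}p_h^s\,dt$. So the distance between $p^0_h$ and $p_h^{s(y)}$ is at most $hJ(h)s(y)$.

Now fix $s=s(y)$. For $t<h$, let $\vartheta=e^{-(h-t)}$ and
\[
Q_t(w)=E_y^1\,p^s_{h-t}(w-\vartheta X_t).
\]
The function under the expectation is smooth and bounded for $t$ away from $h$, and it solves the backward equation of the process with jump density $\rho_s$. By It\^o's formula,
\[
\partial_tQ_t(w)=E_y^1\int_s^{s(X_t)}\mathcal B_{s',\vartheta}\,p^s_{h-t}(w-\vartheta X_t)\,ds' .
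\]
Use $(EF)^2/Ep\le E(F^2/p)$ and integrate in $w$. This gives
\[
\|\partial_tQ_t\|_{Q_t}^2\le J(h-t)^2E_y^1|s(X_t)-s|^2 .
\]
By Lemma \ref{lem:J} below, $J$ is integrable, so $\sqrt{Q_t}$ converges in $L^2$ as $t\uparrow h$. Also, $Q_t$ converges weakly to the law of $X_h$ under $P_y^1$. Hence this law has a density, and its distance from $Q_0=p_h^s(\cdot-e^{-h}y)$ is bounded by the integral in the statement.
\end{proof}

\begin{lemma}\label{lem:J}
In all cases, $\int_0^hJ(t)dt\le C\ell h^{1/2-a/4}$. Moreover,
\[
hJ(h)^2\le C\begin{cases}
(h\ell)^{-a/2},&\text{Case 1},\\
h^{1-a}L^2e^{L/2},&\text{Case 2},\\
h^{1-a}e^{-h/(20v^2)},&\text{Cases 3, 4}.
\end{cases}
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\|F*\nu\|_{p*\nu}\le\|F\|_p$ for each probability measure $\nu$. Since $\mathcal B=\mathcal B_{s',\vartheta}$ commutes with convolution, we may replace $p_t^s$ by any of its convolution factors. Write $\dot k=\partial_sk_{s'}$, and let $\varphi$ be the $\mathcal N(0,\varsigma)$ density.

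Let $z_0\ge\sqrt t$. One factor of $p_t^s$ is the convolution $p$ of $\varphi$ with a compound Poisson law whose jumps $\vartheta z$ have intensity $ct\rho_0(z)\one_{|z|>z_0}dz$. The total intensity is bounded. We split $\mathcal B$ at $|z|=z_0$.

For the part $|z|\le z_0$, use the factor $\varphi$ alone, together with
\[
\big\|\tfrac12\varphi(\cdot+z)+\tfrac12\varphi(\cdot-z)-\varphi\big\|_\varphi^2=\cosh(z^2/\varsigma)-1\le2(z^2/t)^2e^{2z^2/t}.
\]
For the part $|z|>z_0$, use the factor $p$. Applying this part of $\mathcal B$ to $p$ gives the derivative of $p$ when the jump intensity is perturbed in the direction $\dot k\one_{|z|>z_0}$. Its squared norm is the corresponding Fisher information. This is at most the information in the underlying Poisson point process, which equals $\int_{|z|>z_0}\dot k^2/(ct\rho_0)$. Together,
\begin{equation}\label{eq:J}
J(t)\le C\sup_{s'}\Big\{\frac{e^{z_0^2/t}}t\int_{|z|\le z_0}z^2|\dot k|\,dz+\Big(\frac1t\int_{|z|>z_0}\frac{\dot k^2}{\rho_0}\,dz\Big)^{1/2}\Big\}.
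\end{equation}
With $z_0=\sqrt t$ and \eqref{eq:kdot}, this gives $J(t)\le C\ell(h/t)^{c_1}t^{-1/2-a/4}$. The first claim follows, since $c_1+\frac12+\frac a4=1-c_1$.

In Case 1, $|\dot k|\le|z|^{-1-a}|\log(v/|z|)|\,(1\vee v/|z|)^{s_0}$. Taking $z_0=v$ in \eqref{eq:J} gives
\[
J(h)\le C\big(h^{-1-c_1}v^{2-a}+h^{-1/2}v^{-a/2}\big)\le Ch^{-1/2}v^{-a/2}.
\]
In Case 2, take $z_0=v\vee\sqrt h$. The second term of \eqref{eq:J} vanishes, and $J(h)\le Ch^{-1}v^{2-a}e^{v^2/h}$.

In Cases 3 and 4, use the factor $\varphi$ with $t=h$. Then
\[
\frac{\mathcal B\varphi(w)}{\varphi(w)}=\int F_w(z)\,v^{-1-a}\,\partial_s(j_{s'}-\omega_{s'})(z/v)\,dz,
\]
where
\[
F_w(z)=\big(\cosh(\vartheta wz/\varsigma)\,e^{-\vartheta^2z^2/(2\varsigma)}-1\big)e^{-4z^2/h}.
\]
Since $4/h+\vartheta^2/(2\varsigma)\in[4/h,5/h]$, Gaussian integration gives
\[
|\hat F_w(\xi)|\le C\sqrt h\,e^{w^2/(8\varsigma)}e^{-h\xi^2/20}.
\]
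As $F_w$ is even and $F_w(0)=0$, we have $F_w(z)=-\frac1{2\pi}\int(1-\cos\xi z)\hat F_w(\xi)d\xi$. By \eqref{eq:highpass} and $v^2\le h$,
\[
\Big|\frac{\mathcal B\varphi(w)}{\varphi(w)}\Big|\le Cv^{2-a}\int_{|\xi|>1/v}\xi^2|\hat F_w(\xi)|d\xi\le Ch^{-a/2}e^{-h/(40v^2)}e^{w^2/(8\varsigma)}.
\]
The last factor has bounded second moment under $\varphi$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first show that
\begin{equation}\label{eq:H}
\mathcal H:=\sum_{i=0}^{n-1}E^1H(X_{ih})^2\le Cc_*^2 .
\end{equation}
In Case 4, the function $s(\cdot)$ is constant. Lemmas \ref{lem:hell} and \ref{lem:J} give $\mathcal H\le ns_0^2h^2J(h)^2\le Cs_0^2$.

In the other cases, Lemma \ref{lem:occ} gives $\sum_iE^1s(X_{ih})^2\le Cs_0^2nb$. Apply It\^o's formula, \eqref{eq:br} and \eqref{eq:dr} to $F=s(\cdot)$. For $t\le h$,
\[
\sum_iE^1|s(X_{ih+t})-s(X_{ih})|^2\le2E^1\langle M^F\rangle_T+2h\|\A F\|_\infty E^1\!\int_0^T|\A F(X_{t'})|dt'\le\frac{Cs_0^2T}b,
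\]
where we used $h\le b^2$. Lemmas \ref{lem:hell} and \ref{lem:J} and Minkowski's inequality yield
\[
\mathcal H\le Cs_0^2Tb\,\big(hJ(h)^2+\ell^2h^{1-a/2}b^{-2}\big)\le Cc_*^2\,Tb\epsilon^2\big(hJ(h)^2+h^{1-a+\eta_1}\big).
\]
The last step uses $b^2\ge\ell\epsilon\ge ch^{\delta/2}$. We now insert \eqref{eq:balance} and Lemma \ref{lem:J}.
\begin{itemize}
\item In Case 1, $Tb\epsilon^2=(h\ell)^{a/2}$ and $h^{1-a}\le(h\ell)^{-a/2}$, so that $\mathcal H\le Cc_*^2$.
\item In Case 2, $1\le L\le\log(e+1/S)$, so that $\mathcal H\le Cc_*^2SL^5(e+1/S)^{1/2}\le Cc_*^2$.
\item In Case 3, $L\le1$ and $e^{-2/L}\le1/S$, so that $\mathcal H\le Cc_*^2S(S^{-1}+h^{\eta_1})\le Cc_*^2$.
\end{itemize}
This proves \eqref{eq:H}.

Let $\Upsilon_i=\sqrt{p^{(0)}/p^{(1)}}(X_{ih},X_{(i+1)h})-1$. Under $P^1$, its conditional mean is $-H(X_{ih})^2/2$, and its conditional second moment is at most $H(X_{ih})^2$. Hence
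\[
E^1\sum_i\Upsilon_i^2\le\mathcal H,\qquad E^1\Big|\sum_i\Upsilon_i\Big|\le\sqrt{\mathcal H}+\mathcal H/2 .
\]
The total variation distance between the two laws of the observations is $E^1(1-\prod_i(1+\Upsilon_i)^2)_+$. Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, it can be made arbitrarily small by the choice of $c_*$, uniformly in large $n$.

Under $P^0$, the process is ergodic with a continuous, positive invariant density $m$. Thus $m_T\to m(0)$ in probability as $T\to\infty$. For bounded $T$, we use $m_T\ge m_1/T$ and $E^0m_1=m(0)>0$. It follows that there are $m_0,p_1>0$ with $P^0(m_T\ge3m_0)\ge p_1$ for all $T\ge1$. Under both hypotheses, $\hat\Sigma_{11}-m_T\to0$ in probability. The observable event $\mathcal D=\{\hat\Sigma_{11}\ge2m_0\}$ therefore has $P^0$-probability at least $p_1-o(1)$, and it implies $m_T\ge m_0$ up to events of vanishing probability under both laws.

Choose $c_*$ such that the total variation distance is at most $p_1/2$. Every estimator is at distance at least $s_0/2$ from one of the values $a$ and $a+s_0$, so that
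\[
P^0\big(|\hat\alpha-a|\ge s_0/2,\ \mathcal D\big)+P^1\big(|\hat\alpha-a-s_0|\ge s_0/2,\ \mathcal D\big)\ge p_1/2-o(1).
\]
This proves the bound for $\alpha(x)$. The same argument, with the separation $1-v^{s_0}\asymp c_*\ell\epsilon$, proves the bound for $r(x)$.
\end{proof}

\end{document}
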